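\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\HFR}{\widehat{\mathit{HFR}}}
\newcommand{\CFR}{\widehat{\mathit{CFR}}}
\newcommand{\grh}{\widehat{\operatorname{gr}}}
\newcommand{\Ttop}{\Theta_{\mathrm{top}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
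\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Absolute gradings from the fourfold cover]{Absolute $\Z/2$ Gradings in Real Heegaard Floer Homology from the Fourfold Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Srivastava's theorem that the hat version of real Heegaard Floer homology has an absolute $\Z/2$ grading when the branch link is nullhomologous. After twisting coefficients by the fourfold cyclic cover, each generator of a real Heegaard diagram becomes a volume form on the span of the alpha curves. This span is oriented by a Pfaffian together with a complex structure on its null space. The construction applies to every diagram, so no comparison of Seifert surfaces is needed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GM1}, Guth and Manolescu adapt the Heegaard Floer homology of Ozsv\'ath and Szab\'o \cite{OS} to a three-manifold $Y$ with an involution $\tau$ that fixes a link. Their invariant is the Floer homology of two Lagrangians in a symmetric product: the usual torus $\T_\alpha$ and the fixed locus $M^R$. Since $M^R$ need not be orientable, there is no obvious $\Z/2$ grading. The purpose of this paper is to give a simple proof of the following result, which is the main theorem of Srivastava's paper \cite[Theorem 1.2]{Sr}.

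\begin{theorem}\label{thm:main}
Let $L$ be an ordered, oriented link in a closed connected oriented three-manifold $X$, and let $S\in H_2(X,L;\Z)$ satisfy $\partial S=[L]$. Let $(Y,\tau)$ be the double branched cover given by $S$ modulo $2$, and let $\w$ consist of one point on each component of the fixed set. Then $\HFR(Y,\tau,\w)$ has an absolute $\Z/2$ grading $\grh$, which is determined by $L$ and $S$ and is compatible with the splitting by real Spin$^c$-structures.
\end{theorem}

As in \cite{Sr}, this means that we grade the chain complex, and show that any two choices of auxiliary data are related by real Heegaard moves whose induced isomorphisms preserve the grading.

Srivastava works with diagrams whose quotient $\Sigma/\tau$ is a Seifert surface in the class $S$. For these, $M^R$ was oriented in \cite[Section 7]{GM1}, and Srivastava orients $\T_\alpha$ by exact sequences and duality, in the spirit of \cite{FJR}. The longest step is then to connect any two such diagrams through others of the same kind, using tubes and triangulations. Our proof has no such step. (The step is also delicate: Remark \ref{rem:local} shows that local stabilizations of Seifert surfaces are not enough for it.)

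We grade all diagrams instead. The fourfold cyclic cover of $X\setminus L$ gives a real line bundle to which $\tau$ lifts as a map $J$ with $J^2=-1$. With coefficients in this bundle, the alpha curves span a vector space $E$, and the generators are the monomials of full degree in one exterior form $\Theta$ on $E$. The leading term of $\Theta$ is a volume form on a quotient $E/N$, and $J$ makes $N$ a complex vector space. Hence $E$ is oriented and each generator has a sign. A stabilization multiplies the generators and the leading term by the same factor, so it preserves these signs. From Floer theory we use only the ungraded invariance theorem and the parity of the Maslov index.

Two later papers are closely related. Bonciocat \cite{B} determines by obstruction theory when a \emph{relative} $\Z/2$ grading exists, and observes that it is enough for the class of the double cover to lift to $\Z/4$. Our proof uses $S$ only through such a lift, so it gives an absolute grading under that hypothesis too. Li and Manolescu \cite{LM} prove a monopole analogue of Theorem \ref{thm:main}, using index theory on a bounding four-manifold and an Arf invariant.

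The construction also yields the analogue of \cite[Theorem 1.4]{Sr}.

\begin{theorem}\label{thm:order}
For each real Spin$^c$-structure $\fs$, the graded isomorphism type of $\HFR(Y,\tau,\w,\fs)$, and hence its Euler characteristic, is independent of the ordering of $L$. It is the same for $(L,S)$ and for the reversed pair $(rL,-S)$.
\end{theorem}

On each diagram considered in \cite{Sr}, our grading and the one defined there agree up to an overall shift. Ours makes the total Euler characteristic $\widehat\chi$ nonnegative, so it extends the convention of \cite{GM1} for knots in $S^3$, and it remains meaningful when $\widehat\chi=0$. The shift plays no role in the theorems above, and we compute it only in the following case, where we recover Srivastava's formula for the Euler characteristic.

\begin{proposition}\label{prop:alex}
Let $K\subset S^3$ be a knot, and take any real Heegaard diagram whose quotient is a Seifert surface for $K$. With the normalization of \cite{Sr}, the Euler characteristic is $\Delta_K(i)$. That normalization agrees with $\grh$ if $\Delta_K(i)>0$, and with $\grh+1$ otherwise.
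\end{proposition}

Section 2 contains the whole proof of Theorem \ref{thm:main}. Theorem \ref{thm:order} and Proposition \ref{prop:alex} are proved in Section 3.

\section{The absolute \texorpdfstring{$\Z/2$}{Z/2} grading}

\subsection{Background on real Heegaard diagrams}
Let $C=C_1\cup\dots\cup C_l$ be the fixed set of $\tau$, with basepoints $w_j\in C_j$. A \emph{real Heegaard diagram} $\cH$ consists of a splitting $Y=U\cup\tau(U)$ into handlebodies along $\Sigma=\partial U\supset C$, and curves $\alpha_1,\dots,\alpha_m\subset\Sigma$ bounding disjoint disks that cut $U$ into $l$ balls, each with one basepoint. We set $\beta_i=\tau(\alpha_i)$, and we take all diagrams to be transverse and admissible. The involution reverses the orientation of $\Sigma$. The quotient $\Sigma/\tau$ may be nonorientable.

Let $M=\Sym^m(\Sigma\setminus\w)$, let $M^R\subset M$ be the fixed set of the induced involution, and let $\T_\alpha=\alpha_1\times\dots\times\alpha_m$. The complex $\CFR(\cH)$ is generated over $\mathbb{F}_2$ by $\T_\alpha\cap M^R$, and its differential counts holomorphic strips of index one in $M$ with boundary on $\T_\alpha$ and $M^R$.

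The ungraded invariance theorem is \cite[Lemma 3.16 and Section 5]{GM1}, and rests on work of Nagase. For the version with embedded diagrams, apply \cite[Proposition 2.15]{BGX} to $Y$ minus balls around $\w$; the moves are also described in \cite[Section 2.3]{GM2}. The theorem says that any two diagrams for $(Y,\tau,\w)$ are related by the following moves and their inverses, and that each move induces an isomorphism on homology respecting real Spin$^c$-structures.

\begin{enumerate}
\item[(M1)] Apply a diffeomorphism of $(Y,\tau,\w)$ that is equivariantly isotopic to the identity of $Y$. This identifies the two complexes.
\item[(M2)] Isotope or handleslide the alpha curves in $\Sigma\setminus\w$, or change the analytic data. The induced map is built from continuation maps. These count strips of index zero in $M$, with one side on $M^R$ and the other following an isotopy of $\T_\alpha$ in $M$. (For a handleslide, the isotopy comes from \cite{Per}.) Such moves relate any two diagrams with the same $U$.
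\item[(M3)] Stabilize. A \emph{free} stabilization adds two alpha curves and one pair of intersection points $\x_0=\{z,\tau z\}$ off $C$. A \emph{fixed point} stabilization adds one alpha curve and one intersection point $\x_0=\{c\}$ on $C$. The induced map is $\x\mapsto\x\cup\x_0$.
\end{enumerate}

Using (M1) and (M2), we may slide the site of a stabilization. We therefore always stabilize inside a small invariant ball $B$ around some $w_j$, disjoint from the old curves, and on whichever side of $w_j$ we like.

\subsection{Construction of the grading}
Intersection with $S$ modulo $4$ defines a cyclic cover $\widetilde Y\to X\setminus L$ with a generating deck transformation $T$, and $\widetilde Y/T^2=Y\setminus C$. Set
\[
\xi=(\widetilde Y\times\R)\big/\bigl((p,a)\sim(T^2p,-a)\bigr),\qquad J[p,a]=[Tp,a].
\]
Then $\xi$ is a flat Euclidean line bundle on $Y\setminus C$, and $J$ is an isometry of $\xi$ covering $\tau$, with $J^2=-1$.

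Fix a diagram $\cH$. Since $U\setminus C\subset U$ is a homotopy equivalence, $\xi|_{U\setminus C}$ extends uniquely over $U$, and in particular over $\Sigma$. The map $J$ is still defined only off $C$. Chains in $\Sigma$ will have coefficients in $\xi$, and the metric on $\xi$ makes their local intersection numbers real. Because $\tau$ reverses the orientation of $\Sigma$ and $J^2=-1$, we have
\begin{equation}\label{eq:skew}
(u\cdot Jv)_{\tau z}=-(v\cdot Ju)_z\qquad(z\in\Sigma\setminus C).
\end{equation}

Near a point of $C$, take oriented coordinates $(r,t)$ on $\Sigma$ with $\tau(r,t)=(-r,t)$, and a unit section $s$ of $\xi$. As $J^2=-1$, the map $J$ takes $s$ to $s$ from one side of $C$, and to $-s$ from the other. After negating both coordinates if necessary,
\begin{equation}\label{eq:local}
J\bigl(s(r,t)\bigr)=\sgn(r)\,s(-r,t).
\end{equation}
Orient $C$ by $\partial_t$. (This orientation is determined locally by $T$, the monodromy of a positive meridian. We choose the convention for $T$ that makes it the orientation of $L$.) Order the points of $C\setminus\w$ first by component, and then along each arc $C_j\setminus w_j$. A \emph{marking} of $\cH$ is a unit section $s$ of $\xi$ over $C\setminus\w$. We fix one for now.

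Orient each $\alpha_i$ and choose a unit section of $\xi$ over it, which exists because $\alpha_i$ bounds a disk in $U$. This makes $\alpha_i$ a cycle. Put
\[
V=H_1(\Sigma\setminus\w;\xi),\qquad E=\ker\bigl(V\to H_1(U;\xi)\bigr).
\]
Up to homotopy, $U$ is $\Sigma\setminus\w$ with disks attached along the $\alpha_i$, and $H_2(U;\xi)=0$. Hence the $\alpha_i$ form a basis of $E$. For each point $c$ where an alpha curve meets $C$, and each pair $\{z,\tau z\}$ of points off $C$ where alpha and beta curves meet, define forms on $E$ by
\[
e_c(u)=(u\cdot C)_c,\qquad \omega_z(u,v)=(u\cdot Jv)_z+(u\cdot Jv)_{\tau z}.
\]
Here $u$ and $v$ are linear combinations of the $\alpha_i$, and $C\setminus\w$ carries the coefficient $s$. In the dual basis, $e_c=\pm\alpha_i^*$ for $c\in\alpha_i$, and by \eqref{eq:skew}, $\omega_z=\pm\alpha_i^*\wedge\alpha_k^*$ for $z\in\alpha_i\cap\beta_k$. Define
\[
\Theta=\bigwedge_{\{z,\tau z\}}(1+\omega_z)\wedge\bigwedge_c(1+e_c)\ \in\ \Lambda^*E^*,
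\]
with the points $c$ taken in increasing order. A generator is a $\tau$-invariant set of intersection points with one point on each $\alpha_i$. Thus the generators $\x$ correspond exactly to the nonzero monomials of degree $m$ in this product:
\[
\theta_\x=\bigwedge_{\{z,\tau z\}\subset\x}\omega_z\wedge\bigwedge_{c\in\x}e_c=\pm\,\alpha_1^*\wedge\dots\wedge\alpha_m^*.
\]
To give them signs, we need an orientation of $E$.

Let $b_j\colon V\to\R$ be intersection with the arc $C_j\setminus w_j$, with coefficient $s$. The exact sequence for the removal of these arcs reads
\[
0\longrightarrow H_1(\Sigma\setminus C;\xi)\longrightarrow V\xrightarrow{(b_1,\dots,b_l)}\R^l.
\]
So $J$ acts on $V_0=\bigcap_j\ker b_j=H_1(\Sigma\setminus C;\xi)$, and it restricts to a complex structure on
\[
N=\{v\in V_0 : v\in E\text{ and }Jv\in E\}.
\]
The next two lemmas show that $\Theta$ orients $E/N$. The first uses a familiar device for writing an ordered sum as a Pfaffian; compare \cite{St}.

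\begin{lemma}\label{lem:homological}
There is a skew form $A$ on $V$, independent of the alpha curves, such that $A(u,v)=u\cdot Jv$ whenever $v\in V_0$, and such that on $E$ we have
\begin{equation}\label{eq:theta}
\Theta=\exp(A)\wedge(1+b_1)\wedge\dots\wedge(1+b_l).
\end{equation}
\end{lemma}

\begin{proof}
For cycles $u,v$ in general position in $\Sigma\setminus\w$, continue to write $e_c(u)=(u\cdot C)_c$, and set
\[
A(u,v)=\sum_{z\notin C}(u\cdot Jv)_z+\sum_{c<c'}\bigl(e_c(u)e_{c'}(v)-e_{c'}(u)e_c(v)\bigr),
\]
where $c$ and $c'$ lie on the same component of $C$. This is skew by \eqref{eq:skew}, and it equals $u\cdot Jv$ if $v$ misses $C$.

By \eqref{eq:local}, the chain $Jv$ has boundary $-2\sum_c e_c(v)\,c$, where each point carries the coefficient $s$. Let $\gamma_c$ be the arc of $C$ running forward from a basepoint to $c$, with coefficient $s$. Then $\hat v=Jv+2\sum_c e_c(v)\gamma_c$ is a cycle relative to $\w$, and
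\[
u\cdot\hat v=\sum_{z\notin C}(u\cdot Jv)_z+2\sum_{c<c'}e_c(u)e_{c'}(v)=A(u,v)+\sum_j b_j(u)b_j(v).
\]
Hence $A(u,v)$ depends on $u$ only through its class in $V$. By skew-symmetry the same holds for $v$.

On $E$ we have $A=\sum\omega_z+\sum_{c<c'}e_c\wedge e_{c'}$ and $b_j=\sum_{c\in C_j}e_c$. Now $1+\omega_z=\exp(\omega_z)$, and any two $1$-forms satisfy $(1+b)\wedge(1+e)=\exp(b\wedge e)\wedge(1+b+e)$. Applying this identity repeatedly along each $C_j$ gives \eqref{eq:theta}.
\end{proof}

Call $C_j$ \emph{twisted} if $\xi|_{C_j}$ is nontrivial. For $I\subset\{1,\dots,l\}$, write $b_I=\bigwedge_{j\in I}b_j$. Let $\Ttop$ be the nonzero homogeneous part of $\Theta$ of highest degree.

\begin{lemma}\label{lem:top}
The form $\Ttop$ is the pullback of a volume form on $E/N$. It is the part of degree $d=\dim E/N$ of $\exp(A)\wedge b_{I_0}$, where $I_0$ indexes the twisted components.
\end{lemma}

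\begin{proof}
A class $v\in V$ lies in $E$ if and only if $\alpha_i\cdot v=0$ for all $i$. Indeed, $U$ deformation retracts to the graph dual to the alpha disks, and these numbers are the coefficients of the image of $v$ on its edges. By Lemma \ref{lem:homological}, it follows that
\[
N=\{v\in E : b_j(v)=0\text{ for all }j,\text{ and }A(u,v)=0\text{ for all }u\in E\}.
\]
So $A$, the $b_j$, and $\Theta=\sum_I\exp(A)\wedge b_I$ descend to $E/N$, where we now work. No nonzero vector in the radical of $A$ is killed by all the $b_j$. Hence some subfamily $\{b_j\}_{j\in I}$ restricts to a basis for the dual of the radical, and for this $I$ the form $\exp(A)\wedge b_I$ is nonzero in degree $d$.

It remains to see that only $I_0$ can contribute in degree $d$. Let $\mu\in E$ be a small circle around $w_j$, with a unit coefficient. It crosses $C_j\setminus w_j$ near the beginning and near the end, with signs $\epsilon$ and $\epsilon'$, and $\epsilon=\epsilon'$ exactly when $C_j$ is twisted. From the definitions,
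\[
\iota_\mu A=(\epsilon-\epsilon')\,b_j,\qquad b_j(\mu)=\epsilon+\epsilon',\qquad b_k(\mu)=0\quad(k\neq j).
\]
Therefore, for $j\notin I$,
\begin{align*}
2\epsilon\,\exp(A)\wedge b_I&=\iota_\mu\bigl(\exp(A)\wedge b_j\wedge b_I\bigr)&&\text{if $C_j$ is twisted,}\\
2\epsilon\,\exp(A)\wedge b_j\wedge b_I&=\iota_\mu\bigl(\exp(A)\wedge b_I\bigr)&&\text{otherwise.}
\end{align*}
A contraction has no part of degree $d$. So a contributing index set contains $j$ if and only if $C_j$ is twisted.
\end{proof}

\begin{definition}\label{def:gr}
Let $\kappa$ be any form on $E$ of degree $\dim N$ that restricts to a positive volume form on the complex vector space $N$. Orient $E$ by $\kappa\wedge\Ttop$; by Lemma \ref{lem:top}, the choice of $\kappa$ does not matter. Set $\grh(\x)=0$ if $\theta_\x$ is positive for this orientation, and $\grh(\x)=1$ otherwise.
\end{definition}

\subsection{Invariance}
We first relate $\grh$ to the Maslov index. The argument is a twisted version of the orientation of $M^R$ in \cite[Section 7]{GM1}. Twisting Lagrangian orientations by a line bundle on the ambient manifold is standard; see \cite[Section 2]{Se}.

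\begin{lemma}\label{lem:maslov}
The differential changes $\grh$ by one, and the maps of type \textup{(M2)} preserve $\grh$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the flat line bundle on $M$ with fiber $\xi_{x_1}\otimes\dots\otimes\xi_{x_m}$ at $\{x_1,\dots,x_m\}$. The cycles $\alpha_1,\dots,\alpha_m$ orient $\T_\alpha$ with coefficients in $\Xi$. We will co-orient $M^R$ with coefficients in $\Xi$.

Away from the diagonal, $M^R$ is locally a product of factors of two kinds. A point on $C$ is subject to the equation $r=0$. We co-orient this factor by $dr\otimes s$, and take such factors in increasing order. A pair $(z,z')$ is subject to the equation $z-\tau z'=0$, written in an oriented chart around $z$. We co-orient this factor by
\[
(z-\tau z')^*(\text{area})\otimes(\sigma\otimes J\sigma),
\]
where $\sigma\in\xi_z$ is either unit vector. Exchanging $z$ and $z'$ changes the sign of both tensor factors, so this is well defined.

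The diagonal meets $M^R$ in codimension one only where two points of $C$ collide and become a pair. Give these points coordinates $\zeta_k=r_k+it_k$, $k=1,2$, as in \eqref{eq:local}. Then $\zeta_1+\zeta_2$ and $(\zeta_1-\zeta_2)^2$ are coordinates on $\Sym^2$, so the fixed set is cut out transversely by $f=r_1+r_2$ and $g=(r_1-r_2)(t_1-t_2)$. On the two sides of the wall,
\[
df\wedge dg=
\begin{cases}
2(t_2-t_1)\,dr_1\wedge dr_2&\text{where }r_1=r_2=0,\\
2r_1\,d(r_1+r_2)\wedge d(t_1-t_2)&\text{where }r_2=-r_1,\ t_1=t_2.
\end{cases}
\]
By \eqref{eq:local}, $(df\wedge dg)\otimes(s\otimes s)$ is a positive multiple of our co-orientation in both cases. The co-orientation therefore extends across the wall, and hence over all of $M^R$.

Now let $\x$ be a generator. The factor at $c\in\alpha_i$ evaluates on $\alpha_i$ with sign $e_c(\alpha_i)$. The factor at $z\in\alpha_i\cap\beta_k$ evaluates on $(\alpha_i,\alpha_k)$ with sign $(\alpha_i\cdot J\alpha_k)_z=\omega_z(\alpha_i,\alpha_k)$, since the minus sign in $z-\tau z'$ cancels the one in $\langle J\sigma,\sigma'\rangle=-\langle\sigma,J\sigma'\rangle$. So the intersection sign of $\T_\alpha$ and $M^R$ at $\x$ is $\theta_\x(\alpha_1,\dots,\alpha_m)$. If we choose the $\alpha_i$ to be a positive basis of $E$, this sign is $(-1)^{\grh(\x)}$.

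The pullback of $\Xi$ to a strip is trivial, and a trivialization orients both boundary conditions in the ordinary sense. For oriented Lagrangian boundary conditions, the index is even exactly when the intersection signs at the two ends agree \cite[Section 2]{Se}. This proves the first claim.

For the second, note that the orientation of $E$ does not depend on the alpha curves, by Lemma \ref{lem:homological}. Since $\Sigma\setminus\w$ is homotopy equivalent to a graph, the K\"unneth formula and transfer give $H_m(M;\Xi)=\Lambda^mV$, with $[\T_\alpha]=\alpha_1\wedge\dots\wedge\alpha_m\neq0$. An isotopy from $\T_\alpha$ to $\T_{\alpha'}$ in $M$ preserves this class. It therefore carries the orientation given by a positive basis $(\alpha_i)$ to the one given by a positive basis $(\alpha_i')$. By the same parity rule, strips of index zero preserve $\grh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
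We first show that each move matches the markings of the two diagrams bijectively, in such a way that the induced map preserves $\grh$. For (M1), parallel transport along the isotopy lifts the diffeomorphism to $\xi$. The lift commutes with $J$, so it carries over the marking and all of Definition \ref{def:gr}. For (M2), we keep the marking and apply Lemma \ref{lem:maslov}.

Consider a stabilization in the ball $B$ around $w_j$, and use primes for the new diagram. Extend forms on $E$ to $E'$ by zero on the new curves. For a free stabilization, keep the marking and put $\theta_0=\omega_z$, so that $\Theta'=\Theta\wedge\theta_0+\Theta$. For a fixed point stabilization, place the new point $c$ last on $C_j$ and put $\theta_0=e_c$. Outside $B$, keep the marking on $C_1,\dots,C_j$ and negate it on the later components. This negation cancels the signs that arise in moving $e_c$ to the right end of a monomial. Thus $\Theta'=\Theta\wedge\theta_0+\widetilde\Theta$, where $\widetilde\Theta$ is the form of the old diagram with the altered marking. By Lemma \ref{lem:top}, the leading terms of $\Theta$ and $\widetilde\Theta$ have the same degree. In both cases, then,
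\begin{equation}\label{eq:stab}
\theta_{\x\cup\x_0}=\theta_\x\wedge\theta_0,\qquad \Ttop'=\Ttop\wedge\theta_0.
\end{equation}
Comparing degrees gives $\dim N'=\dim N$. The inclusion $\Sigma\setminus B\subset\Sigma'$ induces a map $V\to V'$ that sends each $\alpha_i$ to itself and restricts to a $J$-linear map $V_0\to V_0'$. It therefore embeds $N$ in $N'$, and so identifies them as complex vector spaces. We may thus take $\kappa'=\kappa$, and \eqref{eq:stab} gives $\grh(\x\cup\x_0)=\grh(\x)$.

It remains to connect the different markings of one diagram by moves. By Lemma \ref{lem:top}, negating $s$ on a component negates $\Ttop$ exactly when that component is twisted. So by \eqref{eq:stab}, a fixed point stabilization on $C_j$ changes whether $C_j$ is twisted, and does not affect the other components. We may therefore assume that every component is twisted. Take an equivariant isotopy of $Y$, preserving $U$ and supported near $C_j$, that slides $C_j$ once around itself. Its final map is a move of type (M1), and it negates the marking on $C_j$ alone. Moves of type (M2) then restore the original alpha curves. (This is a basepoint-moving map, as in \cite{Sa}.) Hence any two marked diagrams are related by moves that preserve $\grh$.
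\end{proof}

For a knot, negating the marking multiplies both $\theta_\x$ and $\Ttop$ by $(-1)^m$, because $\dim N$ is even. In that case even the grading of the chain complex is independent of the marking.

\begin{example}
For odd $n>0$, the torus knot $T_{2,n}\subset S^3$ bounds a M\"obius band whose exterior is a solid torus $U$. This gives a diagram of genus one, in which the alpha curve crosses $C$ at points $c_1<\dots<c_n$, always in the same direction. Since $\dim E=1$, we have $N=0$, and Lemma \ref{lem:top} shows that $\xi|_U$ is nontrivial. Between consecutive crossings $C$ runs once around $U$, so the forms $e_{c_k}$ alternate in sign. Hence $\Theta=1+e_{c_1}$ and $\grh(c_k)\equiv k-1\pmod 2$.
\end{example}

\section{The Euler characteristic}

\subsection{Dependence on the ordering and orientation}
The part of $\Theta$ of degree $m$ is $\sum_\x\theta_\x$. So the total Euler characteristic is positive when $N=0$, and zero otherwise. We now consider the individual real Spin$^c$-structures. The odd automorphisms in the next proof play the role of the canceling pairs of generators in \cite[Section 4.1]{Sr}.

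\begin{proof}[Proof of Theorem \ref{thm:order}]
Take a diagram in which every component is twisted, and let $n_j(\x)$ be the number of points of $\x$ on $C_j$. Counted with multiplicity, its parity is locally constant on $M^R$. The complex in each real Spin$^c$-structure therefore splits according to these parities, and the basepoint-moving maps above respect the splitting.

Reordering the components shifts the grading of each summand by a constant. If all the $n_j$ are odd, then $\theta_\x$ and $\Ttop$ are both multiplied by the sign of the permutation, so the constant is zero. If some $n_j$ is even, then negating $s$ on $C_j$ negates $\Ttop$ but not $\theta_\x$. Moving $w_j$ around $C_j$ is then an automorphism of odd degree of the homology of this summand, so a shift does not change its graded isomorphism type.

Passing to $(rL,-S)$ replaces $J$ by $-J$ and reverses $C$. Reverse the ordering and negate the marking as well. Then the forms $e_c$ are unchanged but occur in the opposite order, and each $\omega_z$ is negated. So every monomial of degree $n$ in $\Theta$ is multiplied by $(-1)^{n(n-1)/2}$. The complex orientation of $N$ is multiplied by $(-1)^{(m-d)/2}$. Hence $\theta_\x$ and $\kappa\wedge\Ttop$ are both multiplied by $(-1)^{m(m-1)/2}$, and $\grh$ is unchanged.
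\end{proof}

\subsection{Diagrams from Seifert surfaces}
Suppose that $F=\Sigma/\tau$ is a Seifert surface in the class $S$, and identify $F$ with the half of $\Sigma$ whose oriented boundary is $C$. Then $\xi|_U$ is trivial, and we use a single unit section for the marking and for all the $\alpha_i$. By \eqref{eq:local}, $J$ acts as $-\tau$ on chains in $F$ and as $\tau$ on chains in $\tau(F)$. So $\theta_\x(\alpha_1,\dots,\alpha_m)$ is the product of a permutation sign, the signs $(\alpha_i\cdot\beta_k)_z$ at the points of $\x$ in the interior of $F$, and the signs $(\alpha_i\cdot C)_c$ at the points of $\x$ on $C$. This is the formula of \cite[Proposition 7.3]{GM1}, which is used in \cite{Sr}. The two gradings can therefore differ only through the orientation of $\T_\alpha$.

\begin{proof}[Proof of Proposition \ref{prop:alex}]
Let $F$ have genus $h$, and let $W$ be its Seifert matrix in a symplectic basis. Since $C$ separates $\Sigma$, we have $b_1=0$. So each $u\in V$ can be written as $Pu+\tau Qu$ with $Pu,Qu\in H_1(F)$, and $Ju=Qu-\tau Pu$. The subspace $E$ is defined by $WPu+W^TQu=0$. As $\det(W^T-W)=1$, the projection $P+Q$ identifies the lattice spanned by the $\alpha_i$ with $H_1(F;\Z)$. The orientation of \cite{Sr} corresponds to the symplectic orientation under this identification. Moreover,
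\[
P+tQ=(W^T-W)^{-1}(W^T-tW),\qquad\text{so}\qquad\det(P+tQ)=t^h\Delta_K(t).
\]
For $u,v\in E$ we have $u\cdot v=0$, that is, $Pu\cdot Pv=Qu\cdot Qv$. Therefore
\[
(P+iQ)u\cdot(P+iQ)v=i\,(Pu\cdot Qv+Qu\cdot Pv)=i\,A(u,v).
\]
Taking Pfaffians gives $\Pf(A)=\Delta_K(i)$. By \eqref{eq:theta}, this Pfaffian is the signed count of generators. It is an odd integer, and $\grh$ is the normalization that makes it positive.
\end{proof}

\begin{remark}\label{rem:local}
Call a Seifert surface \emph{free} if its exterior is a handlebody. The proofs of \cite[Propositions 3.1 and 3.2]{Sr} pass through the assertion that homologous free Seifert surfaces are related by local stabilizations and destabilizations, that is, by connected sums with unknotted tori in balls. This can fail. A local stabilization adds the block $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to the Seifert matrix, so it preserves the torsion of the cokernel. For the standard genus one surface $F$ of the knot $5_2$, which is free, the cokernel is $\Z/2$. Let $F'$ be a Heegaard surface for the exterior of $F$, viewed as a cobordism between the two sides of $F$. Then $F'$ is a Seifert surface whose exterior is $F\times[-1,1]$ with $1$-handles attached on both sides, so it is also free. A push-off of $H_1(F')$ has as its image the homology of one of the two compression bodies, which is a direct summand. So the cokernel for $F'$ is torsion-free. Consequently, any sequence of moves between the corresponding diagrams passes through a nonorientable quotient.
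\end{remark}

We have not computed the shift between $\grh$ and the normalization of \cite{Sr} for general $(X,L,S)$. The case of knots suggests a formula in terms of the Levine--Tristram signature and nullity at $i$. It would also be interesting to know whether the fourfold cover can replace the Arf invariant in the monopole construction of \cite{LM}.

\end{document}
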